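\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\pp}{\mathfrak p}
\newcommand{\sons}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\title{\bf Singular integrals on trees with flow measures\\ beyond H\"ormander's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a locally finite tree with root at infinity and an arbitrary flow measure, we prove a weak type $(1,1)$ theorem in which H\"ormander type conditions are required only modulo certain Haar kernels. It follows that the Mihlin--H\"ormander theorem for the flow Laplacian holds, together with its weak type endpoint, for smoothness $s>1/2$ instead of $s>3/2$. The constants do not depend on the tree, and the exponent $1/2$ is optimal on every tree. We also compute the smoothness threshold for boundedness on $L^1$, which can be any number in $[1/2,3/2]$.
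\end{abstract}

\section{Introduction}

Let $T$ be a locally finite tree with vertex set $V$, rooted at a point of its boundary. A \emph{flow measure} is a positive function $m$ on $V$ such that the mass of each vertex is the total mass of its sons. Such a measure typically grows exponentially and need not be even locally doubling. It determines a random walk which, with equal probabilities, moves to the predecessor or to a son chosen proportionally to $m$. The identity minus the transition operator of this walk is the \emph{flow Laplacian} $\cL$, a self-adjoint operator on $L^2(m)$ with spectrum $[0,2]$. Our aim is a Calder\'on--Zygmund theory on $(T,m)$ strong enough to give the optimal multiplier theorem for $\cL$.

\smallskip

On a doubling space, an operator which is bounded on $L^2$ and whose kernel satisfies H\"ormander's integral condition is of weak type $(1,1)$ \cite{Ho,CW}. Hebisch and Steger \cite{HS} obtained an analogue on homogeneous trees with the canonical flow by replacing balls with trapezoids. Levi, Santagati, Tabacco and Vallarino \cite{LSTV} treated all locally doubling flows. They constructed a Calder\'on--Zygmund decomposition \cite[Th.~3.6]{LSTV} and a Hardy space $H^1(m)$, and showed that H\"ormander's condition gives boundedness from $H^1(m)$ to $L^1(m)$ and on $L^p(m)$, $1<p<2$ \cite[Th.~5.8]{LSTV}.

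Martini, Santagati, Tabacco and Vallarino \cite{MSTV} applied this theory to $\cL$. Fix $\eta\in C_c^\infty(3/4,5/4)$ with $\eta(1)=1$, let $L^2_s$ be the Sobolev space of order $s$ on $\mathbb R$, and set
\[
\|F\|_{(s)}=\sup_{0<t\le1}\|F(t\,\cdot)\eta\|_{L^2_s}+\sup_{0<t\le1}\|F(2-t\,\cdot)\eta\|_{L^2_s}.
\]
They proved that if $\|F\|_{(s)}<\infty$ for some $s>3/2$, then $F(\cL)$ is bounded on $L^p(m)$ for $1<p<\infty$, and is of weak type $(1,1)$ when $m$ is locally doubling. They also proved that $F(\cL)$ is bounded on $L^1(m)$ if $F\in L^2_s$, $s>3/2$. More recently, Conde Alonso, Martini and Vallarino developed a Calder\'on--Zygmund theory, with endpoint estimates, which covers all flows. We know that work through its description in \cite[Section 1]{Liu}, and we claim no novelty for the removal of local doubling as such. The Riesz transform of $\cL$ is now known to be of weak type $(1,1)$ with a universal constant \cite{BHV}, while its adjoint need not be of weak type $(1,1)$ \cite{Liu}.

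On homogeneous trees the exponent $3/2$ is optimal for bounds on $L^1(m)$ and from $H^1(m)$ to $L^1(m)$ \cite{MSTV}. It therefore cannot be lowered by verifying H\"ormander's condition. In \cite[Section 1.3]{MSTV} it is asked whether less smoothness suffices for the weak type and $L^p$ bounds. It is also asked what the optimal threshold of a given tree is, and whether it can lie strictly between $1/2$ and $3/2$. A related result in the continuous setting is due to Yang \cite{Ya}: on $ax+b$ groups, the weak type norms of the imaginary powers of the distinguished Laplacian grow at the Euclidean rate.

\smallskip

In this paper we weaken the kernel hypothesis of \cite[Th.~5.8]{LSTV}. At each scale one may subtract from the kernel a superposition of Haar kernels, subject only to $\ell^2$ estimates, before testing H\"ormander's condition (Theorem \ref{main}). From this we deduce that, for every flow measure,
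\[
m(\{|F(\cL)f|>\alpha\})\le C_s\,\|F\|_{(s)}\,\frac{\|f\|_1}{\alpha}\qquad\text{for all } s>\tfrac12,
\]
with $C_s$ independent of $(T,m)$ (Theorem \ref{mult}). The inequality fails for $s=1/2$ on every tree. On homogeneous trees it comes close to a characterization: if $F$ is bounded and $F(\cL)$ is of weak type $(1,1)$, then $\|F\|_{(s)}<\infty$ for all $s<1/2$ (Theorem \ref{nec}). In contrast, the threshold for boundedness on $L^1(m)$ depends on the tree. It equals $1/2+\gamma$, where $\gamma$ is an explicit branching exponent which can take any value in $[0,1]$ (Theorem \ref{L1}). This answers the questions above for weak type, $L^p$ and $L^1$ bounds. We do not determine the threshold for bounds from $H^1(m)$ to $L^1(m)$ on a general tree.

Several ingredients come from earlier work. We correct the mean of a bad function on a larger set, as in \cite{To,LMP}, and estimate part of its image in $L^2$, as in \cite{Fe,Se}. The lifting of functions to the boundary is used in \cite{LMSTV}, and Haar-like expansions were used for weak type bounds in exponential growth in \cite{GS}. Our main step is a second stopping time, in the style of Gundy \cite{Gu}, combined with an entropy bound for $\ell^1$-valued martingales of the kind found in \cite{Ne}.

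\smallskip

Section \ref{s:pre} fixes the notation and contains two formulas for functions of $\cL$. In Section \ref{s:CZ} we construct the Calder\'on--Zygmund decomposition, study Haar kernels and prove the theorem on integral operators. Section \ref{s:mult} deals with spectral multipliers.

\smallskip

We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on fixed exponents and cutoff functions. Except in Subsection \ref{ss:L1}, $C$ never depends on $T$ or $m$.

\section{Preliminaries}\label{s:pre}

\subsection{Trees, flows and martingales}

Let $d$ be the graph distance and $\zeta_g$ the root. The neighbour of $x\in V$ in the direction of $\zeta_g$ is its predecessor $\pp(x)$, and the other neighbours form the set $\sons(x)$ of its sons. We put $x_k=\pp^k(x)$, and write $y\le x$ if $x=y_k$ for some $k\ge0$. The lowest vertex above both $x$ and $y$ is $x\wedge y$. We fix a level function $\ell:V\to\Z$ with $\ell(\pp(x))=\ell(x)+1$. Throughout, $m:V\to(0,\infty)$ satisfies
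\[
m(x)=\sum_{y\in\sons(x)}m(y),\qquad x\in V,
\]
and nothing else is assumed. By \cite[Prop.~2.2]{LSTV}, $m$ is locally doubling exactly when $m(\pp(x))/m(x)$ is bounded. We set $\delta_y=\chi_{\{y\}}/m(y)$. The kernel of an operator $\cT$ is $K(x,y)=\cT\delta_y(x)$, and $\|\cT\|_{1\to1}=\sup_y\|\cT\delta_y\|_1$.

Let $\partial T$ be the boundary with $\zeta_g$ removed and $\partial T_x$ its part below $x$. Let $\nu$ be the measure on $\partial T$ with $\nu(\partial T_x)=m(x)$. For $n\in\Z$, the sets $\partial T_x$ with $\ell(x)=-n$ form a partition of $\partial T$ and generate a $\sigma$-algebra $\cF_n\subset\cF_{n+1}$. We denote by $\E_n$ the conditional expectation and put $D_n=\E_n-\E_{n-1}$. A function $f$ on $V$ is the same thing as a sequence of $\cF_n$-measurable functions
\[
f_n=\sum_{\ell(x)=-n}f(x)\chi_{\partial T_x},\qquad\text{and}\qquad m(\{|f|>\alpha\})=\sum_{n\in\Z}\nu(\{|f_n|>\alpha\}).
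\]
In particular $\|f\|_p^p=\sum_n\|f_n\|_{L^p(\nu)}^p$. Note that $D_kf_n=0$ for $k>n$.

\subsection{The flow Laplacian}

Let $\Sigma f=f\circ\pp$, let $\Sigma^*$ be its adjoint, and put $\Pi=I-\Sigma\Sigma^*$. Then
\begin{equation}\label{shift}
(\Sigma f)_n=f_{n-1},\qquad(\Sigma^*f)_n=\E_nf_{n+1},\qquad(\Pi f)_n=D_nf_n,\qquad\Sigma^*\delta_y=\delta_{\pp(y)}.
\end{equation}
Both $\Sigma$ and $\Sigma^*$ are contractions on every $L^p(m)$, and $\Sigma^*\Sigma=I$. The flow Laplacian is
\[
\cL=I-\tfrac12(\Sigma+\Sigma^*)=\tfrac12(I-\Sigma)^*(I-\Sigma).
\]
Multiplication by $(-1)^\ell$ conjugates $\cL$ to $2-\cL$. Since $m(V)=\infty$, neither $0$ nor $2$ is an eigenvalue.

With a bounded Borel function $F$ on $[0,2]$ we associate
\[
G(\theta)=F(1-\cos\theta),\qquad \widehat G(\xi)=\frac1{2\pi}\int_{-\pi}^{\pi}G(\theta)e^{\ii\xi\theta}\,d\theta .
\]
Let $P_n$ be the Chebyshev polynomial, $P_n(\cos\theta)=\cos n\theta$, and let $C_n=2P_n(I-\cL)$. Then $\|C_n\|_{2\to2}\le2$, and the kernel of $C_n$ vanishes when $d(x,y)>n$. If $G$ is continuous and $\widehat G\in\ell^1(\Z)$, then
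\begin{equation}\label{cheb}
F(\cL)=\widehat G(0)I+\sum_{n\ge1}\widehat G(n)C_n .
\end{equation}
For a sequence $\kappa$ on $\Z$ we write $\partial\kappa(n)=\kappa(n+1)-\kappa(n)$. If $\kappa$ is supported in an interval $[1,t]$, we define
\[
\cC(\kappa)=\sum_{n\ge1}\kappa(n)C_n,\qquad \cH(\kappa)=\sum_{a,b\ge1}\kappa(a+b)\,\Sigma^{a-1}\Pi\,\Sigma^{*(b-1)}.
\]

\begin{lem}\label{formulas}
If $\kappa$ is supported in $[1,t]$, then
\begin{itemize}
\item[(i)] $\cC(\kappa)=\sum_{n\ge1}\kappa(n)(\Sigma^n+\Sigma^{*n})-\cH(\kappa)$;
\item[(ii)] $\|\cC(\kappa)(I-\Sigma^*)\|_{1\to1}\lesssim\|\partial\kappa\|_{\ell^1}+t\|\partial^2\kappa\|_{\ell^1}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $W_n=\sum_{a=0}^n\Sigma^a\Sigma^{*(n-a)}$ and $W_{-1}=0$. From $\Sigma^*\Sigma=I$ we get $(\Sigma+\Sigma^*)W_n=W_{n+1}+W_{n-1}$. Thus $W_n$ is the $n$-th Chebyshev polynomial of the second kind evaluated at $I-\cL$, and $C_n=W_n-W_{n-2}$ for $n\ge1$. Since $\Sigma^{a-1}\Pi\Sigma^{*(b-1)}=\Sigma^{a-1}\Sigma^{*(b-1)}-\Sigma^a\Sigma^{*b}$, we have
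\[
\sum_{a,b\ge1,\ a+b=n}\Sigma^{a-1}\Pi\,\Sigma^{*(b-1)}=W_{n-2}-(W_n-\Sigma^n-\Sigma^{*n}),
\]
which gives (i). Next, $\cC(\kappa)=\sum_{n\ge0}c(n)W_n$ with $c(n)=\kappa(n)-\kappa(n+2)$, and $W_n\Sigma^*=W_{n+1}-\Sigma^{n+1}$. Hence
\[
\cC(\kappa)(I-\Sigma^*)=c(0)I+\sum_{n\ge1}\big(c(n)-c(n-1)\big)W_n+\sum_{n\ge0}c(n)\Sigma^{n+1},
\]
and (ii) follows from $\|W_n\|_{1\to1}\le n+1$.
\end{proof}

\section{Calder\'on--Zygmund theory}\label{s:CZ}

We decompose twice. A function is first split along trapezoids. Then the Haar kernels acting on its bad part are split by a stopping time on $\partial T$.

\subsection{Admissible trapezoids}

Following \cite{LSTV}, with the parameter $\beta$ of that paper equal to $12$, we call \emph{admissible trapezoids} the singletons and the sets
\[
R=R_{h'}^{h''}(x)=\{y\le x:\ h'\le d(x,y)<h''\},\qquad h'\ge1,\quad 2\le h''/h'\le12,
\]
where $h',h''$ are integers. A trapezoid is always considered together with its parameters. We write $h'(R)=h'$, and $h'(R)=1$ for a singleton. Let $R^*=\{y:d(y,R)<h'(R)\}$. Since $m(R_{h'}^{h''}(x))=(h''-h')m(x)$ and $R_{h'}^{h''}(x)^*\subset R_1^{h'+h''}(x)$, we have
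\[
m(R^*)\le3m(R),\qquad\operatorname{diam}R\le24\,h'(R).
\]

We use a variant of the decomposition and expansion algorithms of \cite{LSTV}. A \emph{cut} of an admissible trapezoid $Q=R_{h'}^{h''}(x)$ is one of the following partitions, provided that its pieces are admissible:
\begin{itemize}
\item the two sets $R_{h'}^{2h'}(x)$ and $R_{2h'}^{h''}(x)$;
\item the sets $R_{h'-1}^{h''-1}(y)$, $y\in\sons(x)$, if $h'\ge2$;
\item the singletons of $Q$, if $h'=1$ and $h''\le3$.
\end{itemize}
The first is available if $h''\ge4h'$, and otherwise one of the other two is. Repeated cutting ends with singletons, because $2h''-h'$ decreases. We write $R\prec Q$ if $R$ is a piece of a cut of $Q$. In this case $h'(R)\ge h'(Q)/2$.

For all $x$ and $h$ we have the chain
\[
R_h^{2h}(x)\prec R_h^{4h}(x)\prec\dots\prec R_{2h}^{5h}(x_h)\prec R_h^{5h}(x_h)\prec\dots\prec R_{4h}^{8h}(x_{4h}),
\]
where the dots stand for cuts of the second kind. Along it the root and the top level rise and the bottom level falls. By iteration we obtain a chain $Q_0\prec Q_1\prec\cdots$ with union $V$. Now cut $Q_0$, and the pieces of each $Q_{j+1}$ other than $Q_j$, repeatedly down to singletons. Let $\mathcal D$ consist of the $Q_j$ and all the pieces so obtained. Each member of $\mathcal D$ has one father and finitely many descendants, and the measures of its ancestors tend to infinity. Two members are disjoint unless one descends from the other.

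\subsection{Calder\'on--Zygmund decomposition}

A stopping set may be much smaller than its father, so the mean of $f$ on it is not controlled. We spread its integral over the father, wherever there is still room.

\begin{thm}\label{CZ}
Let $f\in L^1(m)$ and $\alpha>0$. There are admissible trapezoids $E_i\prec\widetilde E_i$, with the $E_i$ disjoint, and functions $\varphi^i$ supported in $\widetilde E_i$, such that $f=g+\sum_ib^i$ with $b^i=f\chi_{E_i}-\varphi^i$, and
\begin{itemize}
\item[(i)] $|g|\le2\alpha$ and $\|g\|_1\le\|f\|_1$;
\item[(ii)] $\int b^i\,dm=0$ and $\|b^i\|_1\le2\|f\chi_{E_i}\|_1$;
\item[(iii)] $\|\varphi^i\|_\infty\le2\|f\chi_{E_i}\|_1/m(\widetilde E_i)$;
\item[(iv)] $\sum_im(E_i)\le\|f\|_1/\alpha$.
\end{itemize}
If $f$ has finite support, the family $\{E_i\}$ is finite.
\end{thm}

\begin{proof}
Let $E_i$ be the members of $\mathcal D$ on which the mean of $|f|$ exceeds $\alpha$ and which have no ancestor with this property. Let $\widetilde E_i$ be their fathers and $\Omega=\bigcup_iE_i$. The $E_i$ are disjoint and meet the support of $f$, (iv) holds, and $|f|\le\alpha$ outside $\Omega$. For $Q$ in the set $\mathcal Q$ of these fathers, put $M_Q=\sum_{i:\widetilde E_i=Q}\|f\chi_{E_i}\|_1$.

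By induction on the number of descendants of $Q\in\mathcal Q$, we define $\psi_Q\ge0$ supported in $Q$ such that
\begin{equation}\label{psi}
\int\psi_Q\,dm=M_Q,\qquad\psi_Q\le\frac{2M_Q}{m(Q)},\qquad\rho_Q+\psi_Q\le2\alpha .
\end{equation}
Here $\rho_Q=|f|\chi_{Q\setminus\Omega}+\sum_{Q'}\psi_{Q'}$, and $Q'$ runs over the proper descendants of $Q$ in $\mathcal Q$. At any point we have $\rho_Q\le2\alpha$: this is clear if no $Q'$ contains the point, and otherwise follows from \eqref{psi} for the highest $Q'$ which does. Moreover
\[
\int\rho_Q\,dm+M_Q\le\int_Q|f|\,dm\le\alpha\,m(Q).
\]
Hence $Z=\int_Q(2\alpha-\rho_Q)\,dm\ge\alpha\,m(Q)+M_Q$, and $\psi_Q=M_QZ^{-1}(2\alpha-\rho_Q)\chi_Q$ satisfies \eqref{psi}.

Set $\varphi^i=M_Q^{-1}\big(\int_{E_i}f\,dm\big)\psi_Q$, where $Q=\widetilde E_i$, and $g=f\chi_{\Omega^c}+\sum_i\varphi^i$. Then $|g|\le|f|\chi_{\Omega^c}+\sum_Q\psi_Q$, and (i)--(iii) follow from \eqref{psi}.
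\end{proof}

If $m$ is locally doubling, the ratios $m(\widetilde E_i)/m(E_i)$ are bounded. Grouping the $b^i$ according to the maximal sets $\widetilde E_i$ then gives back \cite[Th.~3.6]{LSTV}, up to the values of the constants.

\subsection{Haar blocks}

Fix $\eps\in(0,1/2]$. When $t$ is a power of two, we give $\mathbb C^t$ the Hilbert norm
\[
\|v\|_{[t]}=\Big(t\sum_{a=1}^t(t/a)^{\eps}|v(a)|^2\Big)^{1/2}\ \ge\ t^{1/2}\|v\|_{\ell^2}\ \ge\ \|v\|_{\ell^1}.
\]
For $w\in V$ and $x,y<w$, the \emph{Haar kernel} $H_w(x,y)$ equals $1/m(z)-1/m(w)$ if $x,y\le z$ for some $z\in\sons(w)$, and $-1/m(w)$ otherwise.

\begin{defn}
A \emph{Haar block of scale} $t=2^i$, $i\ge0$, is an operator with kernel
\[
\sum_{w>x,\ w>y}A_w\big(d(x,w),d(y,w)\big)H_w(x,y),
\]
where $A_w(a,b)=0$ if $\max\{a,b\}>t$, and
\begin{equation}\label{holder}
\|A_w(\cdot,b)-A_w(\cdot,b')\|_{[t]}\le(|b-b'|/t)^{\eps},\qquad w\in V,\quad b,b'\ge1 .
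\end{equation}
A \emph{Haar molecule of scale} $2^r$ is an operator $\sum_{\sigma\ge0}2^{-\eps\sigma}S^\sigma$, where $S^\sigma$ is a Haar block of scale $2^{r+\sigma}$.
\end{defn}

No regularity in $w$ is required. The blocks of a given scale form an absolutely convex set. Taking $b'=t+1$ in \eqref{holder} gives $\|A_w(\cdot,b)\|_{[t]}\le1$.

For a sequence $\xi=(\xi_k)_{k\in\Z}$ of $\cF_k$-measurable $\mathbb C^t$-valued functions, define a function $\cJ\xi$ on $V$ by
\[
(\cJ\xi)_n=\sum_{a=1}^t\xi_{n-a+1}(a),\qquad\text{so that}\qquad\|\cJ\xi\|_1\le\sum_k\int\|\xi_k\|_{[t]}\,d\nu .
\]
Let $A_k$ be the $\cF_{k-1}$-measurable matrix which equals $A_w$ on $\partial T_w$ when $\ell(w)=1-k$. The block $S$ then acts by
\begin{equation}\label{block}
Su=\cJ\Xi,\qquad\Xi_k=\sum_{b\ge1}A_k(\cdot,b)\,D_ku_{k+b-1}.
\end{equation}
Martingale differences are orthogonal, and each $A_w$ has Hilbert--Schmidt norm at most one. Thus $\|Su\|_2^2=\sum_k\int\|\Xi_k\|_{\ell^2}^2\,d\nu\le\sum_{k,j}\|D_ku_j\|_2^2\le\|u\|_2^2$. Consequently molecules are uniformly bounded on $L^2(m)$.

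Each $y$ interacts with $t$ vertices $w$, and adding their contributions in $L^1(m)$ would lose a factor $t$. The next lemma lets us add them in $L^2(m)$ instead.

\begin{lem}\label{entropy}
Let $U^1,\dots,U^N\in L^1(\nu)$ be nonnegative, let $X_k=\sum_j\E_kU^j$, and let $\Lambda>0$. Then
\[
\sum_{k\in\Z}\int_{\{X_{k-1}\le\Lambda,\ X_k\le\Lambda\}}\Big(\sum_{j=1}^N|D_kU^j|\Big)^2d\nu\le6\Lambda\log(1+N)\sum_{j=1}^N\|U^j\|_1 .
\]
\end{lem}

\begin{proof}
Define $\Phi$ on $[0,\infty)$ by $\Phi(0)=0$ and $\Phi'(x)=\log(1+N\min\{x/\Lambda,1\})$. It is convex, $0\le\Phi(x)\le x\log(1+N)$, and $\Phi''(x)=(x+\Lambda/N)^{-1}$ for $x<\Lambda$. Hence $\Delta(x,y)=\Phi(y)-\Phi(x)-\Phi'(x)(y-x)$ is nonnegative, and
\[
(y-x)^2\le2(x+y+\Lambda/N)\,\Delta(x,y),\qquad0\le x,y\le\Lambda .
\]
By the Cauchy--Schwarz inequality, on the $k$-th domain of integration we have
\[
\Big(\sum_j|D_kU^j|\Big)^2\le6\Lambda\sum_j\Delta(\E_{k-1}U^j,\E_kU^j).
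\]
The integral of $\Delta(\E_{k-1}U^j,\E_kU^j)$ over $\partial T$ is $\int\Phi(\E_kU^j)\,d\nu-\int\Phi(\E_{k-1}U^j)\,d\nu$. These integrals telescope, and their sum over $k$ is at most $\log(1+N)\|U^j\|_1$.
\end{proof}

\begin{lem}\label{second}
Let $S$ be a Haar block of scale $t=2^i$, let $u$ have finite support, and let $\alpha>0$. Then $Su=\cJ\xi+v'+v''$, where $\E_{k-1}\xi_k=0$ for all $k$ and
\[
\sum_k\int\|\xi_k\|_{[t]}^2\,d\nu\lesssim\alpha t\|u\|_1,\qquad\|v'\|_1\lesssim\|u\|_1,\qquad m(\operatorname{supp}v'')\lesssim\frac{\|u\|_1}{\alpha}.
\]
\end{lem}

\begin{proof}
We may assume $u\ge0$. Suppose first that $u_j=0$ for $j$ outside an interval $I_0=[j_0,j_0+t)$. Put $A_{k,j}=A_k(\cdot,\max\{j-k+1,1\})$. Since $D_ku_j=0$ for $j<k$, formula \eqref{block} becomes $\Xi_k=\sum_{j\in I_0}A_{k,j}D_ku_j$. This vanishes unless $|k-j_0|<t$. Let
\[
X_k=\sum_{j\in I_0}\E_ku_j,\qquad\tau=\inf\{k\ge j_0-t:\ X_k>\alpha t\}.
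\]
The sets $\{\tau=k\}\in\cF_k$ are disjoint, so
\begin{equation}\label{doob}
\alpha t\,\nu(\{\tau<\infty\})\le\sum_k\int_{\{\tau=k\}}X_k\,d\nu\le\|u\|_1 .
\end{equation}
Both $\{\tau\ge k\}$ and $A_{k,j}$ are $\cF_{k-1}$-measurable, so $\E_{k-1}(\chi_{\{\tau\ge k\}}\Xi_k)=0$. Therefore $\Xi=\xi+\xi'+\xi''$, where
\[
\xi_k=D_k(\chi_{\{\tau>k\}}\Xi_k),\qquad\xi_k'=D_k(\chi_{\{\tau=k\}}\Xi_k),\qquad\xi_k''=\chi_{\{\tau<k\}}\Xi_k .
\]
Set $v'=\cJ\xi'$ and $v''=\cJ\xi''$.

The function $v''_n$ is supported in $\{\tau<\infty\}$ and vanishes unless $j_0-t<n<j_0+2t$. By \eqref{doob}, $m(\operatorname{supp}v'')\le3\|u\|_1/\alpha$.

For $k>j_0-t$ we have $\|\Xi_k\|_{[t]}\le X_k+X_{k-1}\le2X_k$ on $\{\tau=k\}$. By \eqref{doob} again, $\|v'\|_1\le4\|u\|_1$.

To estimate $\xi$, let $\mathcal I_l$, $0\le l\le i$, be the partition of $I_0$ into $2^l$ equal intervals. Let $j(l)$ be the left endpoint of the member of $\mathcal I_l$ containing $j$. Then
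\[
A_{k,j}=A_{k,j_0}+\sum_{l=1}^i\big(A_{k,j(l)}-A_{k,j(l-1)}\big).
\]
As a function of $j$, the $l$-th summand is constant on each member of $\mathcal I_l$. By \eqref{holder} its norm is at most $2^{-\eps l}$. With $U^J=\sum_{j\in J}u_j$ we obtain
\[
\|\Xi_k\|_{[t]}\le\sum_{l=0}^i2^{-\eps l}\sum_{J\in\mathcal I_l}|D_kU^J| .
\]
If $k>j_0-t$, then $X_{k-1},X_k\le\alpha t$ on $\{\tau>k\}$. The operator $D_k$ is a contraction on Hilbert-valued $L^2$. Hence Minkowski's inequality and Lemma \ref{entropy}, with $\Lambda=\alpha t$ and $N=2^l$, give
\[
\Big(\sum_k\int\|\xi_k\|_{[t]}^2\,d\nu\Big)^{1/2}\le\sum_{l\ge0}2^{-\eps l}\big(6\alpha t\log(1+2^l)\|u\|_1\big)^{1/2}\lesssim(\alpha t\|u\|_1)^{1/2}.
\]

A general $u$ is split according to the intervals $[j_0,j_0+t)$, $j_0\in t\Z$, and the resulting decompositions are added. At most two intervals contribute to each $\xi_k$, so the three estimates persist.
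\end{proof}

The weight $(t/a)^\eps$ allows us to sum over all scales.

\begin{prop}\label{sum}
For each $i\ge0$ let $S^i$ be a Haar block of scale $2^i$. Let $u^i$ be finitely supported functions, all but finitely many of them zero. Then, for all $\alpha>0$,
\[
m\Big(\Big\{\Big|\sum_iS^iu^i\Big|>\alpha\Big\}\Big)\lesssim\frac1\alpha\sum_i\|u^i\|_1 .
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{second} to each $S^iu^i$. We discard the supports of the functions $v''$ and estimate the functions $v'$ in $L^1(m)$. For the remaining terms, orthogonality in $k$ and the Cauchy--Schwarz inequality in $i$ give
\begin{align*}
\Big\|\sum_i\cJ\xi^i\Big\|_2^2&=\sum_k\sum_{a\ge1}\int\Big|\sum_{i:\,2^i\ge a}\xi_k^i(a)\Big|^2d\nu
\lesssim\sum_k\sum_{a\ge1}\sum_{i:\,2^i\ge a}\Big(\frac{2^i}a\Big)^{\eps}\int|\xi^i_k(a)|^2\,d\nu\\
&=\sum_i2^{-i}\sum_k\int\|\xi_k^i\|_{[2^i]}^2\,d\nu\lesssim\alpha\sum_i\|u^i\|_1 .
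\end{align*}
Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Integral operators}

We can now prove the main result of this section.

\begin{thm}\label{main}
Let $\cT$ be a linear operator on $L^2(m)$ with norm at most $M$. Assume that for every integer $r\ge0$ there is a Haar molecule $S_r$ of scale $2^r$ such that the kernel $K_r$ of $\cT-MS_r$ satisfies
\begin{align}
\sup_{y,z\in Q}\int_{(Q^*)^c}|K_r(x,y)-K_r(x,z)|\,dm(x)&\le M,\label{H1}\\
\sup_{y\in R}\int_{Q^*\setminus R^*}|K_r(x,y)|\,dm(x)&\le M,\label{H2}
\end{align}
whenever $R\prec Q$ and $2^r\le h'(Q)<2^{r+1}$. Then $\cT$ is of weak type $(1,1)$ with constant at most $C_\eps M$. Moreover, for $1<p\le2$ it is bounded on $L^p(m)$ with norm at most $C_{\eps,p}M$.
\end{thm}

\begin{proof}
We may assume $M=1$. By density and Marcinkiewicz interpolation, it is enough to prove the weak type inequality for finitely supported $f$. Decompose $f$ at height $\alpha$ by Theorem \ref{CZ}. Define $r(i)$ by $2^{r(i)}\le h'(\widetilde E_i)<2^{r(i)+1}$, and put $B^r=\sum_{r(i)=r}b^i$ and $\cT_r=\cT-S_r$. Then
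\[
\cT f=\cT g+\sum_rS_rB^r+\sum_i\cT_{r(i)}b^i .
\]
We show that each of the three terms exceeds $\alpha$ in modulus on a set of measure $\lesssim\|f\|_1/\alpha$. For the first, this follows from $\|\cT g\|_2^2\le2\alpha\|f\|_1$.

The second term equals $\sum_\sigma2^{-\eps\sigma}Y^\sigma$, where $Y^\sigma=\sum_rS_r^\sigma B^r$ and $S_r^\sigma$ is a block of scale $2^{r+\sigma}$. Where its modulus exceeds $\alpha$, we have $|Y^\sigma|>(1-2^{-\eps/2})2^{\eps\sigma/2}\alpha$ for some $\sigma$. By Proposition \ref{sum}, this happens on a set of measure
\[
\lesssim\sum_{\sigma\ge0}\frac{2^{-\eps\sigma/2}}{\alpha}\sum_r\|B^r\|_1\lesssim\frac{\|f\|_1}{\alpha}.
\]

For the third term we discard $\bigcup_iE_i^*$, whose measure is at most $3\|f\|_1/\alpha$. Fix $i$, and write $Q=\widetilde E_i$ and $r=r(i)$. Then
\[
\int_{(E_i^*)^c}|\cT_rb^i|\,dm\le\int_{(Q^*)^c}|\cT_rb^i|\,dm+\int_{Q^*\setminus E_i^*}|\cT_r(f\chi_{E_i})|\,dm+m(Q^*)^{1/2}\|\cT_r\varphi^i\|_2 .
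\]
Each summand is $\lesssim\|f\chi_{E_i}\|_1$. For the first we use \eqref{H1} and the cancellation of $b^i$, for the second \eqref{H2}, and for the third Theorem \ref{CZ}(iii) and $\|\cT_r\|_{2\to2}\lesssim1$. Summing over $i$ finishes the proof.
\end{proof}

By duality, $\cT$ is bounded on $L^p(m)$ for $2\le p<\infty$ if $\cT^*$ satisfies the hypotheses.

\begin{oss}\label{compare}
When all $S_r$ are zero, \eqref{H1} is the H\"ormander condition of \cite[Th.~5.8]{LSTV}. If moreover $m$ is locally doubling, \eqref{H2} follows from it, with a larger constant. Indeed, comparing $K(x,y)$ with its mean over $y\in R$ bounds the integral in \eqref{H2} by
\[
M+m(R)^{-1}\|\cT\chi_R\|_{L^1(Q^*)}\le M+M\big(3m(Q)/m(R)\big)^{1/2}.
\]
Thus every operator covered by \cite[Th.~5.8(i)]{LSTV} is covered by Theorem \ref{main}.

For general flows \eqref{H2} cannot be omitted. Take a tree of unbounded degree in which brothers have equal mass, and let $\cT$ act on each set $\sons(x)$ as the unitary discrete Fourier transform. The integrals in \eqref{H1} vanish, but the weak type norm is at least $\sup_x|\sons(x)|^{1/2}=\infty$.
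\end{oss}

\section{Spectral multipliers}\label{s:mult}

We now apply Theorem \ref{main} to $F(\cL)$. The molecules will be made of the operators $\cH(\kappa)$, where $\kappa$ runs over the rapidly oscillating pieces of $\widehat G$.

\subsection{Kernel estimates}\label{ss:kernel}

\begin{lem}\label{hankel}
Let $t=2^i$ and $N\ge1$. Let $\kappa$ be supported in $[1,t]$, with $\|\kappa\|_{\ell^2}\le t^{-1/2}$ and $\|\partial\kappa\|_{\ell^2}\le Nt^{-3/2}$. Then $\cH(\kappa)$ is $5N^{2\eps}$ times a Haar block of scale $t$.
\end{lem}

\begin{proof}
By \eqref{shift}, $\cH(\kappa)$ has the form \eqref{block} with $A_w(a,b)=\kappa(a+b)$. Fix $b\ne b'$, and put $v(a)=\kappa(a+b)-\kappa(a+b')$ and $\rho=\min\{1,N|b-b'|/t\}$. Then $t\|v\|_{\ell^2}^2\le4\rho^2$. Since $\|\kappa\|_\infty^2\le2\|\kappa\|_{\ell^2}\|\partial\kappa\|_{\ell^2}$, we also have $t^2\|v\|_\infty^2\le8N$. Splitting the sum defining $\|v\|_{[t]}$ at $a=\theta t$, with $\theta=\rho^2/N$, we get
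\[
\|v\|_{[t]}^2\le4\theta^{-\eps}\rho^2+16N\theta^{1-\eps}=20N^{\eps}\rho^{2-2\eps}\le20N^\eps\rho^{2\eps}\le20N^{3\eps}(|b-b'|/t)^{2\eps}.\qedhere
\]
\end{proof}

Let $s>1/2$. Then $\sup_{(0,2)}|F|\lesssim\|F\|_{(s)}$. By a smooth partition of unity and the conjugation between $\cL$ and $2-\cL$, it is enough to prove upper bounds for multipliers which vanish on $[3/2,2]$. For such an $F$ we regard $G$ as a function on $\mathbb R$ supported in $[-2\pi/3,2\pi/3]$.

Fix a smooth even function $\omega_0$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Let $\omega(\theta)=\omega_0(\theta)-\omega_0(2\theta)$, and set
\[
G_\mu=G\,\omega(2^\mu\cdot),\qquad\Theta_\mu=\|G_\mu(2^{-\mu}\cdot)\|_{L^2_s},\qquad\mu\ge-2 .
\]
Then $G=\sum_\mu G_\mu$ away from the origin. Near the positive part of the support of $G_\mu(2^{-\mu}\cdot)$, the map $\theta\mapsto4^\mu(1-\cos2^{-\mu}\theta)$ is a diffeomorphism, with bounds uniform in $\mu$. Since $L^2_s$ is stable under smooth cutoffs and changes of variable, $\Theta_\mu\lesssim\|F\|_{(s)}$. For large $\mu$ this estimate involves only the norms $\|F(t\,\cdot)\eta\|_{L^2_s}$ with $t$ comparable to $4^{-\mu}$.

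\begin{lem}\label{sampling}
For $j=0,1,2$ and $\mu\ge-2$,
\[
\Big(\sum_{n\in\Z}(1+2^{-\mu}|n|)^{2s}\,|\partial^j\widehat G_\mu(n)|^2\Big)^{1/2}\lesssim2^{-\mu(j+1/2)}\,\Theta_\mu .
\]
\end{lem}

\begin{proof}
Let $h=2^{-\mu}\le4$ and $g(\theta)=h^{-j}(e^{\ii h\theta}-1)^jG_\mu(h\theta)$. Then $\partial^j\widehat G_\mu(n)=h^{j+1}\widehat g(hn)$. The functions $g$ and $\theta g$ are supported in $[-2,2]$ and have $L^2_s$ norms $\lesssim\Theta_\mu$. Moreover
\[
h|\widehat g(hn)|^2\le2\int_{hn}^{h(n+1)}\big(|\widehat g|^2+h^2|\widehat g\,'|^2\big)\,d\xi .
\]
Multiply by $(1+h|n|)^{2s}$ and sum over $n$.
\end{proof}

\subsection{The multiplier theorem}

\begin{thm}\label{mult}
Let $s>1/2$ and $\|F\|_{(s)}<\infty$. For every locally finite tree with root at infinity and every flow measure $m$,
\[
\|F(\cL)\|_{L^1(m)\to L^{1,\infty}(m)}\le C_s\|F\|_{(s)},\qquad\|F(\cL)\|_{p\to p}\le C_{s,p}\|F\|_{(s)},\quad1<p<\infty .
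\]
The constants do not depend on $T$ or $m$.
\end{thm}

\begin{proof}
By interpolation and duality it suffices to prove the first inequality. We may assume that $s\le3/2$, $\|F\|_{(s)}=1$, and $F=0$ on $[3/2,2]$. Set $\eps=(s-1/2)/6$.

The partial sums of $\sum_\mu G_\mu$ are dominated by $|G|$, and the corresponding operators converge to $F(\cL)$ strongly on $L^2(m)$. By Fatou's lemma it is enough to bound these operators uniformly. Let $G^\circ$ be a partial sum and $\cT$ its operator. From now on $\mu$ runs over the corresponding finite set.

For $i\ge1$ put $t=2^i$, $N=2^{i-\mu}$ and
\[
\kappa_{i,\mu}(n)=\widehat G_\mu(n)\,\omega(2n/t)\,\chi_{\{n>0\}}.
\]
This sequence is supported in $(t/4,t)$. Within distance $2$ of that interval, $1+2^{-\mu}|n|\gtrsim1+N$. Hence Lemma \ref{sampling} and the Leibniz rule give
\begin{equation}\label{pieces}
\|\partial^j\kappa_{i,\mu}\|_{\ell^2}\lesssim t^{-j-1/2}N^{1/2}(1+N)^{j-s},\qquad j=0,1,2 .
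\end{equation}
Lemma \ref{sampling} also shows that $\widehat G_\mu\in\ell^1$. So \eqref{cheb} gives $\cT=\widehat{G^\circ}(0)I+\sum_{i,\mu}\cC(\kappa_{i,\mu})$, and the series converges absolutely in operator norm on $L^2(m)$.

Fix $r\ge0$. Call $(i,\mu)$ \emph{local} if $i<r$. If $i\ge r$, call it \emph{smooth} when $N\le2^{(i-r)/4}$ and \emph{rough} otherwise. Accordingly,
\[
\cT=\cT^{\rm loc}+\cT^{\rm sm}+\cT^{\rm ro},
\]
where the multiple of the identity is included in $\cT^{\rm loc}$. Let $R\prec Q$ with $2^r\le h'(Q)<2^{r+1}$.

\smallskip
\emph{The local part.} Its kernel vanishes when $d(x,y)\ge\max\{1,2^{r-1}\}$. Both $h'(R)$ and $h'(Q)$ are at least this number, so $\cT^{\rm loc}$ contributes nothing to \eqref{H1} or \eqref{H2}. It is the operator \eqref{cheb} with coefficients $\widehat{G^\circ}(n)\omega_0(2^{2-r}n)$. Its symbol is therefore the convolution of the periodic function $G^\circ$ with a function of uniformly bounded $L^1$ norm, and $\|\cT^{\rm loc}\|_{2\to2}\lesssim1$.

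\smallskip
\emph{The rough part.} By Lemma \ref{formulas}(i), $\cT^{\rm ro}=\cT'-\cT''$, where
\[
\cT'=\sum_{\rm rough}\ \sum_{n\ge1}\kappa_{i,\mu}(n)(\Sigma^n+\Sigma^{*n}),\qquad\cT''=\sum_{\rm rough}\cH(\kappa_{i,\mu}).
\]
For rough pairs $N>1$, and \eqref{pieces} gives
\[
\|\kappa_{i,\mu}\|_{\ell^2}\lesssim N^{-6\eps}t^{-1/2},\qquad\|\partial\kappa_{i,\mu}\|_{\ell^2}\lesssim N^{1-6\eps}t^{-3/2}.
\]
In particular $\sum_{\rm rough}\|\kappa_{i,\mu}\|_{\ell^1}\lesssim\sum_{i\ge r}2^{-3\eps(i-r)/2}\lesssim1$. So $\cT'$ is uniformly bounded on $L^2(m)$ and on $L^1(m)$, and the latter bound gives \eqref{H1} and \eqref{H2} for its kernel.

By Lemma \ref{hankel}, $\cH(\kappa_{i,\mu})$ is $CN^{-4\eps}$ times a block of scale $2^i$. For fixed $i$, the sum of $N^{-4\eps}$ over the rough pairs is $\lesssim2^{-\eps(i-r)}$. Hence $\cT''$ is a bounded multiple of a Haar molecule of scale $2^r$.

\smallskip
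\emph{The smooth part.} The bounds obtained so far give, by difference, $\|\cT^{\rm sm}\|_{2\to2}\lesssim1$. By Lemma \ref{formulas}(ii) and \eqref{pieces},
\[
\|\cT^{\rm sm}(I-\Sigma^*)\|_{1\to1}\lesssim\sum_{\rm smooth}2^{-i}N^{1/2}(1+N)^{2-s}\lesssim\sum_{i\ge r}2^{-i}\,2^{(i-r)/2}\lesssim2^{-r}.
\]
We have $(I-\Sigma^*)\delta_y=\delta_y-\delta_{\pp(y)}$ and $\operatorname{diam}Q\lesssim2^r$. Summing along a geodesic, we get $\|\cT^{\rm sm}(\delta_y-\delta_z)\|_1\lesssim1$ for $y,z\in Q$, which implies \eqref{H1}. Averaging over $z\in Q$ gives
\[
\int_{Q^*}|\cT^{\rm sm}\delta_y|\,dm\lesssim1+\frac{m(Q^*)^{1/2}}{m(Q)}\|\cT^{\rm sm}\chi_Q\|_2\lesssim1,
\]
which implies \eqref{H2}.

\smallskip
Thus Theorem \ref{main} applies with $MS_r=-\cT''$ and with $M$ depending only on $s$.
\end{proof}

\begin{oss}
On a homogeneous tree with at least two sons per vertex and the canonical flow, no smoothness $s<3/2$ guarantees that $F(\cL)$ maps $H^1(m)$ to $L^1(m)$ \cite{MSTV}. By \cite[Th.~5.8]{LSTV}, the operators $\cT$ in the proof above therefore do not satisfy H\"ormander's condition with uniform constants. So the molecules are needed even on these trees, and boundedness from $H^1(m)$ to $L^1(m)$ cannot be added to the conclusions of Theorem \ref{main}.
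\end{oss}

\subsection{Necessary conditions}

\begin{prop}
For every $(T,m)$, the weak type inequality of Theorem \ref{mult} fails when $s=1/2$.
\end{prop}

\begin{proof}
Let $F$ be a polynomial of degree $n$. Fix $x$, and let $f=e^{\ii\theta\ell}$ on $\{y\le x:d(x,y)<L\}$ and $f=0$ elsewhere. Then $F(\cL)f(y)=F(1-\cos\theta)f(y)$ if $y\le x$ and $n\le d(x,y)<L-n$. Letting $L\to\infty$, we see that the weak type norm of $F(\cL)$ is at least $\sup_{[0,2]}|F|$. There are smooth functions supported near $1$ with bounded $L^2_{1/2}$ norm and arbitrarily large value at $1$. It remains to approximate them by polynomials in $C^1[0,2]$.
\end{proof}

On homogeneous trees half a derivative is necessary for each individual multiplier. This has no analogue on $\Z$, where every absolutely convergent Fourier series gives an operator bounded on $\ell^1$.

\begin{thm}\label{nec}
Suppose that every vertex has $q\ge2$ sons and that $m=q^\ell$. Let $F$ be a bounded Borel function such that $F(\cL)$ is of weak type $(1,1)$ with constant $M$. Then
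\[
\sum_{n>t}|\widehat G(n)|^2\lesssim M^2/t,\qquad t\ge2 .
\]
In particular $\|F\|_{(s)}<\infty$ for every $s<1/2$.
\end{thm}

\begin{proof}
Let $t\ge2$ be a power of two, and fix $w$ with $\ell(w)=2t$. Label the sons of each vertex by the $q$-th roots of unity. For $1\le b\le2t$ and $\zeta\in\partial T_w$, let $e_b(\zeta)$ be the label of the vertex of level $b-1$ above $\zeta$, and set $e_b=0$ outside $\partial T_w$. For the probability $\nu/m(w)$ on $\partial T_w$, the $e_b$ are independent, unimodular and of mean zero. Hence any sum $Z=\sum_bc_be_b$ has second moment $\|c\|_{\ell^2}^2$ and fourth moment at most $3\|c\|_{\ell^2}^4$. By the Paley--Zygmund inequality,
\begin{equation}\label{PZ}
\nu\big(\{\zeta\in\partial T_w:\ |Z(\zeta)|\ge\tfrac12\|c\|_{\ell^2}\}\big)\ge\tfrac3{16}\,m(w).
\end{equation}

Fix $b$, and consider the functions $u$ with $u_n=c(n+b)e_b$, where $c\in\ell^2$ vanishes on the nonpositive integers. The function $e_b$ is $\cF_{1-b}$-measurable and $\E_{-b}e_b=0$. By \eqref{shift}, this subspace is invariant under $\cL$, which acts as the Laplacian of $\Z$ on the odd extension of $c$. So $F(\cL)$ acts on $c$ by the matrix $\widehat G(a-a')-\widehat G(a+a')$, $a,a'\ge1$.

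Define $f$ by $f_0=\sum_{b=1}^{2t}e_b$ and $f_n=0$ for $n\ne0$. Then $\|f\|_1\le\sqrt{2t}\,m(w)$, and
\[
(F(\cL)f)_n=\sum_{b=1}^{2t}\big(\widehat G(n)-\widehat G(n+2b)\big)e_b,\qquad n\ge0 .
\]
Let $\mathcal P$ be the set of even integers or that of odd integers. Let $\sigma$ be the smallest $\ell^2$ norm of the coefficients in this sum as $n$ runs over the $t/2$ points of $\mathcal P\cap[0,t)$. By \eqref{PZ} and the weak type inequality, $\sigma t\lesssim M\sqrt t$. For the minimizing $n$, the points $n+2b$ cover $\mathcal P\cap(t,4t]$. So there is a number $z_t$ with
\[
\|\widehat G-z_t\|_{\ell^2(\mathcal P\cap(t,4t])}\lesssim Mt^{-1/2}.
\]
Comparing the estimates for $t$ and $2t$ on $(2t,4t]$ gives $|z_t-z_{2t}|\lesssim M/t$. Since $\widehat G(n)\to0$, we have $z_t\to0$, and so $|z_t|\lesssim M/t$. Thus $\|\widehat G\|_{\ell^2((t,4t])}\lesssim Mt^{-1/2}$, and the first claim follows by summation.

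By Parseval's identity we deduce $\int_{-\pi}^\pi|G(\theta+h)-G(\theta)|^2\,d\theta\lesssim(M+\|F\|_\infty)^2|h|$. This estimate is preserved by dilations about $0$ or $\pi$. As $G$ is bounded, the functions $G(\rho\,\cdot)\omega$ and $G(\pi-\rho\,\cdot)\omega$, $0<\rho\le1$, are therefore bounded in the Besov space $B^{1/2}_{2,\infty}$, which embeds in $L^2_s$ for $s<1/2$. The change of variable of Subsection \ref{ss:kernel} gives the second claim.
\end{proof}

\subsection{Boundedness on $L^1(m)$}\label{ss:L1}

For strong type $(1,1)$ bounds the geometry of the tree does matter. We measure its branching by
\[
\Gamma(t)=1+\sup_{y\in V}\sum_{b=1}^t\Big(1-\frac{m(y_{b-1})}{m(y_b)}\Big)\le t+1,\qquad\gamma=\limsup_{t\to\infty}\frac{\log\Gamma(t)}{\log t}\in[0,1].
\]

\begin{thm}\label{L1}
Let $s\ge0$. The inequality $\|F(\cL)\|_{1\to1}\le C\|F\|_{L^2_s}$, for continuous $F\in L^2_s$, holds if $s>1/2+\gamma$ and fails if $s<1/2+\gamma$. Every $\gamma\in[0,1]$ occurs for some locally doubling flow.
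\end{thm}

\begin{proof}
We have $\Pi\Sigma^{*(b-1)}\delta_y=\delta_{y_{b-1}}-\chi_{\sons(y_b)}/m(y_b)$, and the $L^1$ norm of this function is $2(1-m(y_{b-1})/m(y_b))$. Lemma \ref{formulas}(i) therefore gives $\|C_n\|_{1\to1}\le2\Gamma(n)$.

Let $s>1/2+\gamma$ and $\|F\|_{L^2_s}=1$. Choose $\gamma'\in(0,1]$ with $\gamma'<s-1/2$ and $\Gamma(n)\lesssim n^{\gamma'}$. By \eqref{cheb} it suffices to bound $\sum_n(1+|n|)^{\gamma'}|\widehat G(n)|$. We may assume that $F=0$ on $[3/2,2]$. After subtracting a multiple of a fixed smooth function, we may also assume $F(0)=0$. Then
\[
F(t\lambda)=\int(e^{\ii t\lambda\xi}-1)\phi(\xi)\,d\xi,
\]
where $\phi$ is the suitably normalized Fourier transform of $F$. Split the integral at $|\xi|=1/t$. The low frequencies, and the constant coming from the high ones, are estimated in $C^k(\operatorname{supp}\eta)$ with $k>s$, and the rest by Plancherel's theorem. For $0<t\le1$ this gives
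\[
\|F(t\,\cdot)\eta\|_{L^2_s}\lesssim\int\min\{1,t|\xi|\}\,|\phi(\xi)|\,d\xi+t^{s-1/2}\lesssim t^{\gamma'}.
\]
Hence $\Theta_\mu\lesssim4^{-\mu\gamma'}$. By Lemma \ref{sampling} and the Cauchy--Schwarz inequality,
\[
\sum_\mu\sum_n(1+|n|)^{\gamma'}|\widehat G_\mu(n)|\lesssim\sum_{\mu\ge-2}2^{\mu\gamma'}\Theta_\mu\lesssim1 .
\]

Conversely, suppose that the inequality holds for some $s\le2$. For an integer $t\ge4$ and independent random signs $\sigma_n$, let
\[
F(\lambda)=\lambda^2(2-\lambda)^2\sum_{n=1}^{3t}\sigma_nP_n(1-\lambda)\quad\text{on }[0,2],\qquad F=0\quad\text{elsewhere}.
\]
Then $G(\theta)=\sin^4\theta\sum_n\sigma_n\cos n\theta$. Using $d/d\lambda=(\sin\theta)^{-1}d/d\theta$, we find $\|F\|_{L^2}\lesssim t^{1/2}$ and $\|F\|_{L^2_2}\lesssim t^{5/2}$. Thus $\|F\|_{L^2_s}\lesssim t^{s+1/2}$ for every choice of signs.

Let $K$ be the kernel of $F(\cL)$, and let $j=d(x,y)\in(t,3t]$. At $(x,y)$ the kernel of $(I-\cL)^j$ equals $2^{-j}/m(x\wedge y)$, and the kernels of lower powers vanish. The polynomial multiplying $\sigma_{j-4}$ in $F$ has degree $j$ and leading coefficient $\pm2^{j-5}$. So the coefficient of $\sigma_{j-4}$ in $K(x,y)$ has modulus $2^{-5}/m(x\wedge y)$, and the expectation of $|K(x,y)|$ is at least this number.

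Fix $y$, and let $t<a\le2t$ and $0\le b\le t$. The set of $x$ with $x\wedge y=y_b$ and $d(x,y_b)=a$ has measure $m(y)$ if $b=0$, and $m(y_b)-m(y_{b-1})$ if $b\ge1$. Summing over $a$ and $b$ and taking the supremum over $y$, we obtain $t\,\Gamma(t)\lesssim t^{s+1/2}$. Therefore $s\ge1/2+\gamma$.

Finally, $\gamma=0$ for $T=\Z$. Given $\gamma_0\in(0,1]$, let the vertices of levels $\lfloor j^{1/\gamma_0}\rfloor$, $j\ge1$, have two sons of equal mass, and let all other vertices have one son. This flow is locally doubling and $\Gamma(t)$ is comparable to $t^{\gamma_0}$, so $\gamma=\gamma_0$.
\end{proof}

\end{document}
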